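\documentclass[11pt,a4paper]{article}
\usepackage{amsthm, amssymb, amsmath, a4wide}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{A short proof of Mondal's criterion for algebraic contractibility of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blow up $\cc\pp^2$ finitely many times, and suppose that the strict transform of a line, together with every exceptional curve but one, can be contracted analytically. Mondal proved that the resulting surface is algebraic iff the {\em key forms} of the remaining curve are polynomials, iff there exists a suitable plane curve with one place at infinity. We give a short proof of this theorem. Its main step is the extraction of approximate roots, in the sense of Abhyankar and Moh, from a polynomial which is only known to satisfy one inequality.
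\end{abstract}

\section{Introduction} \label{sec-intro}

A curve on a non-singular complex projective surface is {\em contractible} if some analytic map onto a normal surface sends it to finitely many points and is an isomorphism between the complements. By Grauert \cite{Gra62}, this amounts to the negative definiteness of the intersection form on its components. The curve is {\em algebraically contractible} if the target is moreover an algebraic surface. Artin \cite{Art62} showed that this holds when the new singularities are rational, and that in general no numerical condition decides it. For a natural class of configurations of rational curves, Mondal \cite{Mon13a, Mon16} found a condition which is necessary, sufficient and computable. The purpose of this article is to give a short proof of his result.

\subsection{The question} \label{sec-question}

The following notation is fixed throughout. We are given a non-singular projective surface $\tilde Y$ over $\cc$, a birational morphism $\pi: \tilde Y \to \pp^2$ with exceptional locus $E$, an irreducible component $E^*$ of $E$, and a line $L \subseteq \pp^2$ with strict transform $\tilde L$. We write $\tilde E$ for the curve obtained from $E \cup \tilde L$ by omitting the component $E^*$, and $\tilde E^0$ for the connected component of $\tilde E$ containing $\tilde L$. {\em We assume that $\tilde E$ is contractible.}

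\begin{question} \label{the-question}
Is the surface obtained by contracting $\tilde E$ algebraic?
\end{question}

The point $O := \pi(E^*)$ lies on $L$, since otherwise $\pi^*L$ would be a divisor of self-intersection $1$ supported on $\tilde E$. Take standard coordinates $(u,v)$ on an affine chart of $\pp^2$ with $O = (0,0)$ and $L = \{u = 0\}$. Then $(x,y) := (1/u, v/u)$ are coordinates on $X := \pp^2 \setminus L \cong \cc^2$.

\subsection{The answers}

The two theorems below are \cite[Theorems 1.6 and 1.8]{Mon13a}.

\subsubsection{Geometric answer}

\begin{thm}[Mondal] \label{thm-geometric}
The following are equivalent, where $\tilde C$ stands for a compact algebraic curve on $\tilde Y$ not contained in $E \cup \tilde L$.
\begin{enumerate}
\item \label{geo-algebraic} $\tilde E$ is algebraically contractible.
\item \label{geo-all} Some $\tilde C$ is disjoint from $\tilde E$.
\item \label{geo-component} Some $\tilde C$ is disjoint from $\tilde E^0$.
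\item \label{geo-place} Some $\tilde C$ is disjoint from $\tilde E^0$, meets $E \cup \tilde L$ in a single point, and is analytically irreducible at that point.
\end{enumerate}
\end{thm}

\subsubsection{Effective answer}

Let $\nu$ be the order of vanishing along $E^*$, and let $\delta := -\nu$ be the order of pole. Let $\tilde g_0 = u, \tilde g_1 = v, \ldots, \tilde g_{n+1} \in \cc[u,v]$ be the key polynomials of $\nu$ (see Section \ref{sec-key-pol}). The {\em key forms} of $\delta$ are
\[
g_0 := x, \qquad g_j := x^{\deg_v \tilde g_j}\, \tilde g_j(1/x, y/x) \in \cc[x,x^{-1},y] \quad (1 \leq j \leq n+1).
\]

\begin{thm}[Mondal] \label{thm-effective}
The following are equivalent.
\begin{enumerate}
\item $\tilde E$ is algebraically contractible.
\item All of $g_0, \ldots, g_{n+1}$ belong to $\cc[x,y]$.
\item $g_{n+1}$ belongs to $\cc[x,y]$.
\end{enumerate}
In this case Assertion \ref{geo-place} of Theorem \ref{thm-geometric} holds for the strict transform of every curve $\{g_{n+1} = \lambda\}$, $\lambda \in \cc$, which avoids the finite set $\pi(E) \cap X$. In particular it holds for $\{g_{n+1} = 0\}$ if $\pi$ is an isomorphism over $X$.
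\end{thm}

\begin{rem}
We have made two conventions of \cite{Mon13a} explicit. The condition $\tilde C \not\subseteq E \cup \tilde L$ is needed because $\tilde E$ may be disconnected. The proviso on $\pi(E) \cap X$ is needed because a curve through a point of this set meets $E$ over that point too; in \cite[Section 2.1]{Mon13a} the morphism $\pi$ is normalized so that the set is empty. We put no restriction on $\pi$.
\end{rem}

\begin{example}[{\cite[Examples 1.3 and 3.22]{Mon13a}}]
Resolve the germ $v^5 = u^3$ at $O$, blow up eight more times along its strict transform, and let $E^*$ be the last exceptional curve. The key forms are $x$, $y$, $y^5 - x^2$, and the contraction is algebraic. The germ $(v-u^2)^5 = u^3$ gives the same weighted dual graph, but also the further key form $y^5 - x^2 - 5x^{-1}y^4$. Its contraction is not algebraic.
\end{example}

\subsection{Earlier work and comments on the structure of the proof}

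The only earlier proofs that we know of are Mondal's. The proof in \cite{Mon13a} factors a polynomial into Puiseux series at infinity and computes the key forms from such series. It then compares lifts of products of conjugate factors to rings in many variables, and reaches a contradiction by means of a Gr\"obner basis. For Theorem \ref{thm-geometric} it also uses Artin's criterion and the Zariski--Fujita theorem. The journal version \cite{Mon16} likewise rests on Puiseux series, and \cite{Mon12} gives an exposition of a special case.

The present proof uses none of these tools. Besides basic facts on surfaces, its only input is the existence of key polynomials, which is needed to state Theorem \ref{thm-effective}. There are three steps.
\begin{enumerate}
\item If a curve misses $\tilde E^0$, then a maximum principle shows that its equation $f$ satisfies $\delta(f)/\deg_y f \leq \delta(g_{n+1})/\deg_y g_{n+1}$.
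\item This inequality passes to the approximate roots of $f$. They are polynomials, and they are close enough to the key forms to force these to be polynomials too.
\item If the key forms are polynomials, they generate a homogeneous coordinate ring of the contraction.
\end{enumerate}
The second step replaces the longest part of the earlier proofs.

Several ideas are borrowed. Approximate roots, their construction by successive Tschirnhausen corrections, and the observation that they stay in the coefficient ring are due to Abhyankar and Moh \cite{AM73, Abh77}; see also \cite{GP95, Pop}. Lemma \ref{root-lemma} adapts their argument to a polynomial with arbitrarily many places at infinity. Approximate roots have been studied outside the irreducible case before, for instance in \cite{Moh80, PW19}, and Mondal notes in \cite{Mon16} that key forms extend them. Lemma \ref{basis-lemma} is a standard property of key polynomials \cite{Mac36, FJ04}, which we reprove. The ratio in the first step appears in \cite{Mon13b}, where its relation to the key forms is deduced from \cite{Mon13a}; we argue in the opposite direction. The graded ring in the third step is the one used in \cite{Mon13a}, but we do not need to determine its relations.

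Section \ref{sec-background} contains the background. In Section \ref{sec-main} we deduce both theorems from Proposition \ref{key-prop}, whose assertions are the three steps above. We prove the proposition in Section \ref{sec-key-proof} using two lemmas, which are proved in Section \ref{sec-lemmas}.

\section{Background: key polynomials, key forms and contractions} \label{sec-background}

\subsection{Key polynomials} \label{sec-key-pol}

The valuation $\nu$ is divisorial, and $\nu(u), \nu(v) > 0$. Its {\em key polynomials} are given by the following local result.

\begin{thm}[{\cite{Mac36}, \cite[Chapter 2, Theorem 2.29]{FJ04}}] \label{maclane}
There is a unique finite sequence $\tilde g_0 = u, \tilde g_1 = v, \ldots, \tilde g_{n+1}$ in $\cc[u,v]$, $n \geq 0$, with the following properties.
\begin{enumerate}
\item For $1 \leq j \leq n$, let $\alpha_j$ be the order of $\nu(\tilde g_j)$ modulo $\zz\nu(\tilde g_0) + \cdots + \zz\nu(\tilde g_{j-1})$. Then
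\[
\tilde g_{j+1} = \tilde g_j^{\alpha_j} - \theta_j u^{\gamma_j} \tilde g_1^{\beta_{j,1}} \cdots \tilde g_{j-1}^{\beta_{j,j-1}}
\]
with $\theta_j \in \cc^*$, $\gamma_j \geq 0$ and $0 \leq \beta_{j,i} < \alpha_i$. The two terms on the right have the same $\nu$-value, and $\tilde g_{j+1}$ has a larger one.
\item Every $h \in \cc[u,v]$ is a linear combination of monomials in $\tilde g_0, \ldots, \tilde g_{n+1}$, each of $\nu$-value at least $\nu(h)$.
\end{enumerate}
\end{thm}

\subsection{Key forms and expansions} \label{sec-key-forms}

Put
\[
R := \cc[x,y], \qquad S := \cc[x,x^{-1},y] = \cc[u,u^{-1},v].
\]
For elements of $S$, the words {\em degree}, {\em monic} and {\em leading coefficient} always refer to the variable $y$. We set $\delta(0) = \deg_y 0 = -\infty$, and
\[
\omega_j := \delta(g_j), \qquad d_1 := 1, \qquad d_{j+1} := \alpha_j d_j \quad (1 \leq j \leq n), \qquad d := d_{n+1}.
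\]
Since $\omega_0 = \nu(u) > 0$, we have $\delta(c) = \omega_0 \deg_x c$ for all $c \in \cc[x,x^{-1}]$.

The bounds on the exponents give $\sum_{1 \leq i < j} \beta_{j,i} d_i \leq d_j - 1$. By induction $\tilde g_j$ is therefore monic of degree $d_j$ as a polynomial in $v$, for $j \geq 1$. Hence $g_j = x^{d_j}\tilde g_j$ is monic of degree $d_j$, and $\omega_j = d_j\omega_0 - \nu(\tilde g_j)$. Multiplying by powers of $x$, we obtain from Theorem \ref{maclane} the three properties that we shall use.
\begin{enumerate}
\item[(K1)] For $1 \leq j \leq n$ we have $g_{j+1} = g_j^{\alpha_j} - \theta_j M_j$ and $\omega_{j+1} < \alpha_j\omega_j = \delta(M_j)$. Here $M_j = x^{\beta_{j,0}} g_1^{\beta_{j,1}} \cdots g_{j-1}^{\beta_{j,j-1}}$, and the integer $\beta_{j,0}$ may be negative.
\item[(K2)] Every $h \in S$ is a linear combination of monomials $x^{a_0} g_1^{a_1} \cdots g_{n+1}^{a_{n+1}}$, with $a_0 \in \zz$ and $a_1, \ldots, a_{n+1} \geq 0$, each of $\delta$-value at most $\delta(h)$.
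\item[(K3)] The index of $\zz\omega_0$ in $\zz\omega_0 + \cdots + \zz\omega_n$ is $\alpha_1 \cdots \alpha_n = d$. That is, $\gcd(\omega_0, \ldots, \omega_n) = \omega_0/d$.
\end{enumerate}

Set $\alpha_{n+1} := \infty$. Every integer $e \geq 0$ can be written uniquely as $e = \sum_{j=1}^{n+1} a_j d_j$ with digits $0 \leq a_j < \alpha_j$. Define
\[
b_e := g_1^{a_1} \cdots g_{n+1}^{a_{n+1}}.
\]
Then $b_e$ is monic of degree $e$. Consequently every $h \in S$ has a unique {\em expansion}
\[
h = \sum_e c_e b_e, \qquad c_e \in \cc[x,x^{-1}].
\]
Note that $M_j = x^{\beta_{j,0}} b_e$ for some $e < d_j$.

\subsection{Contractions and poles} \label{sec-geometry}

We use Zariski's main theorem in the following form \cite[V.5.2 and III.11.4]{Har77}. Let $\phi$ be a birational map between normal projective surfaces. If $\phi$ is not defined at a point, then $\phi^{-1}$ contracts a curve to that point. If $\phi$ is a morphism, then its fibres are connected.

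Let $O'$ be the point of $\tilde L$ over $O$, and let $K$ be the connected component of $\tilde E \cap \pi^{-1}(O)$ containing $O'$ (possibly $K = \{O'\}$). Since the fibres of $\pi$ are connected,
\begin{equation} \label{position}
\pi^{-1}(L \setminus \{O\}) \subseteq \tilde E^0, \qquad K \subseteq \tilde E^0, \qquad K \cap E^* \neq \emptyset.
\end{equation}

A {\em polar curve} of a rational function on $\tilde Y$ is an irreducible curve along which it has a pole. The next lemma is a standard consequence of negative definiteness.

\begin{lemma} \label{pole-lemma}
Let $F \neq 0$ be a rational function on $\tilde Y$, and let $Z$ be a closed algebraic subset of $\tilde E$. If every polar curve of $F$ which meets $Z$ is contained in $Z$, then $F$ is regular near $Z$. In particular, a non-constant rational function has a polar curve not contained in $\tilde E$.
\end{lemma}

\begin{proof}
Write $\Div F = D_0 - D - D'$, where $D_0$ is the divisor of zeros, $D$ is supported in $Z$, and $D'$ is disjoint from $Z$. Then $0 = D \cdot \Div F = D \cdot D_0 - D^2$, so $D^2 \geq 0$. As $\tilde E$ is negative definite, $D = 0$. For the last statement take $Z = \tilde E$.
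\end{proof}

\section{Proof of the main results} \label{sec-main}

\begin{defn}
A polynomial $f \in R$ is {\em extremal} if it is monic of some degree $N \geq 1$ and $\delta(f)/N \leq \omega_{n+1}/d$.
\end{defn}

\begin{prop} \label{key-prop}
\mbox{}
\begin{enumerate}
\item \label{curve-assertion} If a compact curve $\tilde C \not\subseteq E \cup \tilde L$ is disjoint from $\tilde E^0$, then there is an extremal polynomial.
\item \label{root-assertion} If there is an extremal polynomial, then all key forms belong to $R$.
\item \label{proj-assertion} Suppose that all key forms belong to $R$. Then $\tilde E$ can be contracted to a normal projective surface. Moreover, for every $\lambda \in \cc$ the curve $C_\lambda := \{g_{n+1} = \lambda\} \subseteq X$ has exactly one place at infinity, and its strict transform on $\tilde Y$ is disjoint from $\tilde E^0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm-geometric} and \ref{thm-effective}]
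Suppose that $\tilde E$ is algebraically contractible. On the contracted surface choose a non-constant rational function which is regular at the image of $\tilde E^0$. Its pull-back to $\tilde Y$ is meromorphic, hence rational, and by Lemma \ref{pole-lemma} it has a polar curve $\tilde C \not\subseteq \tilde E$. This curve misses $\tilde E^0$, so $\tilde C \neq E^*$ by \eqref{position}. Thus Assertion \ref{geo-algebraic} of Theorem \ref{thm-geometric} implies Assertion \ref{geo-component}.

Proposition \ref{key-prop} now shows that these two assertions, the existence of an extremal polynomial, and the condition $g_0, \ldots, g_{n+1} \in R$ are all equivalent. They are also equivalent to $g_{n+1} \in R$, because in that case $g_{n+1}$ is itself extremal.

Assume that these conditions hold. Then the contracted surface is projective, so it has a hyperplane section missing the finite image of $\tilde E$. The preimage of this section misses $\tilde E$, and hence does not contain $E^*$. This gives Assertion \ref{geo-all} of Theorem \ref{thm-geometric}. Next let $C_\lambda$ avoid $\pi(E) \cap X$, as it does for all but finitely many $\lambda$. The branches of its strict transform at points of $E \cup \tilde L$ are then its places at infinity. By Proposition \ref{key-prop} this strict transform satisfies Assertion \ref{geo-place}, which also proves the last part of Theorem \ref{thm-effective}. Finally, each of Assertions \ref{geo-all} and \ref{geo-place} trivially implies Assertion \ref{geo-component}.
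\end{proof}

\section{Proof of Proposition \ref{key-prop}} \label{sec-key-proof}

\subsection{Expansions and approximate roots}

The first lemma says that the terms of an expansion do not cancel. The second says that a bound on $\delta$ survives the extraction of an approximate root.

\begin{lemma} \label{basis-lemma}
If $h \in S$ has the expansion $\sum_e c_e b_e$, then $\delta(h) = \max_e \delta(c_e b_e)$.
\end{lemma}

\begin{lemma} \label{root-lemma}
Let $1 \leq k \leq n+1$, and let $m$ be an integer with $1 \leq m \leq \alpha_k$. If $R$ contains a monic $f$ of degree $md_k$ with $\delta(f) \leq m\omega_k$, then $R$ contains a monic $h$ of degree $d_k$ with $\delta(h) \leq \omega_k$.
\end{lemma}

\subsection{Proofs of the three assertions}

\begin{proof}[Proof of Assertion \ref{curve-assertion} of Proposition \ref{key-prop}]
We may assume that $\tilde C$ is irreducible. Let $f \in R$ be the equation of the plane curve $C := \pi(\tilde C)$, and let $N$ be its total degree. By \eqref{position}, $C$ meets $L$ only at $O$. After scaling, the top homogeneous part of $f$ is therefore $y^N$. So $f$ is monic of degree $N$, and $\tilde f := u^N f \in \cc[u,v]$ satisfies $\tilde f(0,v) = v^N$. Put
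\[
F := g_{n+1}^N / f^d = \tilde g_{n+1}^N / \tilde f^d.
\]

Suppose that $f$ is not extremal. Then $\delta(F) < 0$, i.e.\ $F$ vanishes along $E^*$. By the second expression for $F$, a polar curve which meets $\pi^{-1}(O)$ is either $\tilde C$ or a component of $\pi^{-1}(O)$ other than $E^*$. The curve $\tilde C$ misses $K$, and a component of the second kind which meets $K$ is contained in $K$. By Lemma \ref{pole-lemma}, $F$ is regular near $K$. It is thus constant on the connected projective set $K$. The constant is $0$, since $K$ meets $E^*$. In particular $F(O') = 0$.

On the other hand, the restriction of $F$ to $\tilde L \cong L$ is $\left(\tilde g_{n+1}(0,v)/v^d\right)^N$, where $\tilde g_{n+1}(0,v)$ is a non-zero polynomial of degree $d$ in $v$. This function does not vanish at $v = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Assertion \ref{root-assertion} of Proposition \ref{key-prop}]
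Let $f$ be extremal of degree $N$. We first find monic polynomials $h_{n+1}, \ldots, h_1 \in R$ with
\[
\deg_y h_k = d_k, \qquad \delta(h_k) \leq \omega_k.
\]
To get $h_{n+1}$, apply Lemma \ref{root-lemma} to $f^d$ with $k = n+1$ and $m = N$. To get $h_k$ from $h_{k+1}$, apply it to $h_{k+1}$ with $m = \alpha_k$. This is allowed because $\omega_{k+1} < \alpha_k\omega_k$.

Now suppose that $g_0, \ldots, g_k \in R$, where $1 \leq k \leq n$; this is true for $k = 1$. The $b_e$ with $e < d_{k+1}$ are products of $g_1, \ldots, g_k$, so they are monic elements of $R$. Hence they form a $\cc[x]$-basis of the polynomials of degree less than $d_{k+1}$, and
\[
h_{k+1} - g_k^{\alpha_k} = \sum_{e < d_{k+1}} c_e b_e \qquad \text{with all } c_e \in \cc[x].
\]
Write $M_k = x^\beta b_s$, where $\beta = \beta_{k,0}$ and $s < d_k$. By (K1), the coefficient of $b_s$ in the expansion of $h_{k+1} - g_{k+1}$ is $c_s + \theta_k x^\beta$. Lemma \ref{basis-lemma} and (K1) give
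\[
\delta\bigl((c_s + \theta_k x^\beta)\, b_s\bigr) \leq \delta(h_{k+1} - g_{k+1}) \leq \omega_{k+1} < \delta(x^\beta b_s).
\]
So $\deg_x(c_s + \theta_k x^\beta) < \beta$, which means that $x^\beta$ occurs in the polynomial $c_s$. Therefore $\beta \geq 0$ and $g_{k+1} \in R$. The assertion follows by induction.
\end{proof}

\begin{proof}[Proof of Assertion \ref{proj-assertion} of Proposition \ref{key-prop}]
The polar curves of a polynomial lie in $\tilde E \cup E^*$. By Lemma \ref{pole-lemma}, $\delta$ is therefore positive on $R \setminus \cc$. In particular all $\omega_j$ are positive. Also $\beta_{j,0} \geq 0$ for all $j$, because $M_j$ belongs to $R$ and has leading coefficient $x^{\beta_{j,0}}$.

\medskip\noindent{\bf Step 1: the contraction.}
Let $t$ be an indeterminate, and consider the graded ring
\[
A := \bigoplus_{i \geq 0} \{h \in R : \delta(h) \leq i\}\, t^i \subseteq R[t].
\]
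The $b_e$ now form a $\cc[x]$-basis of $R$. By Lemma \ref{basis-lemma}, $A$ is spanned by the elements $x^a b_e t^i$ with $a \geq 0$ and $i \geq \delta(x^a b_e)$. Hence $A$ is generated as a $\cc$-algebra by $t$ and
\[
G_j := g_j t^{\omega_j}, \qquad 0 \leq j \leq n+1.
\]
The formula $w(\sum h_i t^i) := \min_i (\nu(h_i) + i)$ defines a valuation on $\cc(x,y,t)$. We have $A = R[t] \cap \{w \geq 0\}$ and $tA = R[t] \cap \{w > 0\}$. So $A$ is integrally closed and $tA$ is prime.

It follows that $Y := \proj A$ is a normal projective surface. It is the union of $\{t \neq 0\} = \spec R = X$ and the irreducible curve $C_\infty := \{t = 0\}$. The local ring of $Y$ along $C_\infty$ consists of the fractions $h/h'$ of polynomials with $\delta(h) \leq \delta(h')$, so it is the valuation ring of $\nu$.

Let $\sigma : \tilde Y \dashrightarrow Y$ be the birational map induced by the identity of $X$. It matches $E^*$ with $C_\infty$, and the strict transform of each curve of $X$ with its closure in $Y$. Thus $\sigma^{-1}$ contracts no curve, and $\sigma$ contracts exactly the components of $\tilde E$. By Zariski's main theorem, $\sigma$ is a morphism and restricts to an isomorphism $\tilde Y \setminus \tilde E \to Y \setminus \sigma(\tilde E)$. This is the required contraction.

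\medskip\noindent{\bf Step 2: $C_\lambda$ stays away from $\tilde E^0$.}
By (K1),
\[
G_j^{\alpha_j} \equiv \theta_j G_0^{\beta_{j,0}} \cdots G_{j-1}^{\beta_{j,j-1}} \pmod{tA}, \qquad 1 \leq j \leq n.
\]
The exponents on the right are non-negative, and they are not all zero since $\omega_j > 0$. Induction on $j$ shows that
\begin{equation} \label{dichotomy}
\text{at each point of $C_\infty$, either all or none of $G_0, \ldots, G_n$ vanish.}
\end{equation}
The point $P := \sigma(\tilde E^0)$ lies on $C_\infty$, because $x$ has a pole along $\tilde L$. The line $\{x = 0\}$ meets $L$ at a point other than $O$, so by \eqref{position} its closure in $Y$ contains $P$. Hence $G_0$ vanishes at $P$. The generators of $A$ have no common zero on $Y$, so \eqref{dichotomy} implies that $G_{n+1}$ does not vanish at $P$. But $G_{n+1} = \lambda t^{\omega_{n+1}}$ on the closure of $C_\lambda$ in $Y$. This closure therefore misses $P$, and the strict transform of $C_\lambda$ misses $\tilde E^0$.

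\medskip\noindent{\bf Step 3: $C_\lambda$ has one place at infinity.}
Take a place at infinity of a component of $C_\lambda$, with centre $Q \in C_\infty$. Both $t$ and $G_{n+1}$ vanish at $Q$, so by \eqref{dichotomy} none of $G_0, \ldots, G_n$ does. Hence $1/x = t^{\omega_0}/G_0$ vanishes at $Q$, and $g_j^{\omega_0}/x^{\omega_j} = G_j^{\omega_0}/G_0^{\omega_j}$ is a unit at $Q$ for $j \leq n$. If $p_j$ denotes the order of pole of $g_j$ at our place, then
\[
p_0 > 0, \qquad \omega_0 p_j = \omega_j p_0 \quad (0 \leq j \leq n).
\]
So $\omega_0$ divides $p_0 \gcd(\omega_0, \ldots, \omega_n)$, and (K3) shows that $d$ divides $p_0$. Thus $x$ has a pole of order at least $d$ at every place at infinity of $C_\lambda$. The sum of these orders is the number of points in a general fibre of $x : C_\lambda \to \cc$. This number is at most $d$, as $g_{n+1} - \lambda$ is monic of degree $d$. So there is exactly one place.
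\end{proof}

\section{Proofs of the technical lemmas} \label{sec-lemmas}

\subsection{Proof of Lemma \ref{basis-lemma}}

Clearly $\delta(h) \leq \max_e \delta(c_e b_e)$. For the other inequality, by (K2) and the uniqueness of expansions, it suffices to write each monomial $M = x^{a_0} g_1^{a_1} \cdots g_{n+1}^{a_{n+1}}$ as a linear combination of elements $x^a b_e$ of $\delta$-value at most $\delta(M)$.

We use lexicographic induction on $(\deg_y M, a_1, \ldots, a_{n+1})$. If $a_j < \alpha_j$ for all $j \geq 1$, then $M$ is already of the form $x^a b_e$. Otherwise choose $j$ with $1 \leq j \leq n$ and $a_j \geq \alpha_j$, and replace a factor $g_j^{\alpha_j}$ of $M$ by $g_{j+1} + \theta_j M_j$. By (K1), both resulting monomials have $\delta$-value at most $\delta(M)$. The first has the same degree as $M$, the same exponents $a_1, \ldots, a_{j-1}$, and a smaller $a_j$. The second has smaller degree. The induction hypothesis applies to both. \qed

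\subsection{Proof of Lemma \ref{root-lemma}}

Consider the monic elements $h \in S$ of degree $d_k$ with $\delta(h) \leq \omega_k$; one of them is $g_k$. Choose one for which $\deg_y(f - h^m)$ is minimal. We claim that
\begin{equation} \label{approximate}
\deg_y(f - h^m) < (m-1)d_k,
\end{equation}
i.e.\ that $h$ is the approximate $m$-th root of $f$.

If not, then $f - h^m$ has degree $(m-1)d_k + e$ with $0 \leq e < d_k$. Let $c \in \cc[x,x^{-1}]$ be its leading coefficient. Since $m - 1 < \alpha_k$, the top term of its expansion is $c\, g_k^{m-1} b_e$. By Lemma \ref{basis-lemma},
\[
\delta(c\, b_e) \leq \delta(f - h^m) - (m-1)\omega_k \leq \omega_k.
\]
So $h' := h + c\, b_e/m$ is also among the elements considered. By the binomial formula, $(h')^m - h^m$ has degree $(m-1)d_k + e$ and leading coefficient $c$. Hence $f - (h')^m$ has smaller degree than $f - h^m$. This contradiction proves \eqref{approximate}.

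Write $h = y^{d_k} + r_1 y^{d_k - 1} + \cdots + r_{d_k}$. For $1 \leq i \leq d_k$, the coefficient of $y^{md_k - i}$ in $h^m$ is $m r_i$ plus a polynomial in $r_1, \ldots, r_{i-1}$ with integer coefficients. By \eqref{approximate} it equals the corresponding coefficient of $f$, which lies in $\cc[x]$. Induction on $i$ gives $r_i \in \cc[x]$ for all $i$, so $h \in R$. \qed

\end{document}
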